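\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Equitable Partitions into Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A partition of the vertices of a graph is \emph{equitable} if the sizes of its classes differ by at most one. Wu, Zhang and Li conjectured in 2013 that a graph of maximum degree $\Delta$ has an equitable partition into $m$ induced forests whenever $m\ge(\Delta+1)/2$. The best bound known to us that holds for all graphs is $m\ge\Delta$.

We prove the conjecture asymptotically: $m\ge(1/2+o(1))\Delta$ suffices for \emph{every} graph, whatever its number of vertices. More generally, for each fixed $d\ge1$, the threshold for equitable partitions into $d$-degenerate subgraphs is $(1+o(1))\Delta/(d+1)$. The main step is a process that keeps all class sizes fixed and decreases a potential counting the neighbors of a vertex in one class. The exact bound of the conjecture remains open.
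\end{abstract}

\section{Introduction}

Many assignment problems have two goals. The resources should be loaded evenly, and players that interfere with each other should be kept apart. Selfish behavior takes care of the first goal. In a resource selection game with $m$ identical resources and strictly increasing delays, the Nash equilibria are the states in which loads differ by at most one. If the players are the vertices of a graph $G$ of maximum degree $\Delta$, these states are the {\it equitable partitions} of $G$ into $m$ classes. By the Hajnal--Szemer\'edi theorem~\cite{HS}, one of them separates all pairs of neighbors as soon as $m\ge\Delta+1$.

Fewer resources should be needed if some interference is tolerated. A natural relaxation asks only that no class contain a cycle. When loads are ignored, a greedy assignment achieves this with $\lceil(\Delta+1)/2\rceil$ classes. The {\it Equitable Vertex Arboricity Conjecture} of Wu, Zhang and Li~\cite{WZL} says that even loads come for free: for every $m\ge(\Delta+1)/2$, there is an equitable partition into $m$ induced forests. The usual proof of the Hajnal--Szemer\'edi theorem lets a vertex enter a class by evicting its only neighbor there. For forests this is not enough. A vertex can be kept out by several neighbors, no single one of which is responsible, so a whole group has to move.

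In this paper, our treatment of such group moves resembles an argument of Hoefer, Penn, Polukarov, Skopalik and V\"ocking~\cite{Hoefer}. To construct considerate equilibria, they stay inside the set of Nash equilibria and use a potential that counts neighbors on the same resource. A count over high and low resources then shows that each deviation of a group is witnessed by a single player whose move lowers the potential. In our setting, we fix an unplaced vertex and a class, and we count the neighbors of the vertex in that class. We show that this number can be lowered, one neighbor at a time and without changing any load, until the vertex can enter.

\subsection{Our Results}

Our main theorem, proved in Section~\ref{sec:exist}, concerns $d$-degenerate classes; forests are the case $d=1$. For fixed $d\ge1$ and $\eps>0$ and all large $m$, every graph with $\Delta\le(1-\eps)(d+1)m$ has an equitable partition into $m$ such classes. Complete graphs show that the factor $d+1$ is optimal. In particular, the conjecture of Wu, Zhang and Li holds for all but $o(\Delta)$ values of $m$.

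When the classes exceed a constant size, the proof is elementary and its bounds are explicit. For example, a graph with $n\ge m^{3/2}$ vertices and $\Delta\le 2m-16m^{5/6}$ has an equitable partition into $m$ forests. For classes of bounded size we apply a packing theorem of K\"uhn and Osthus~\cite{KO}.

We do not prove the conjecture in its exact form. In Section~\ref{sec:tight}, we show that the exact bound is no easier for large graphs than in general. We also show that our theorem becomes false if degeneracy is replaced by maximum degree.

\subsection{Related work}

Fan et al.~\cite{Fan} showed that $m\ge\Delta$ classes suffice to make every class induce maximum degree at most one. We know of no better bound for forests that applies to all graphs. The conjecture has been verified in special cases. These include very dense graphs~\cite{ZW}, subcubic graphs~\cite{Zhang}, $5$-degenerate graphs~\cite{Chen}, and graphs whose degeneracy is small compared to $\Delta$~\cite{ZNLL}.

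Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM} conjectured a version for multigraphs. They proved it asymptotically when the class size is a fixed divisor of $n$. Thus, for forests, the substantial new case is that of unbounded class size. Our proof for this case also applies to loopless multigraphs, if neighbors are counted with multiplicity.

Closest in technique is the proof of the Hajnal--Szemer\'edi theorem by Kierstead and Kostochka~\cite{KK}. From it we take the digraph on the classes, shifting along its paths, and the induction on the classes that cannot reach the vacancy. Our count of stuck neighbors is modeled on their count of solo neighbors. Lemma~\ref{lem:family} uses a standard way of finding an expanding subgraph. What we add is the repeated exchange within this subgraph, which can remove many neighbors from one class.

\section{Preliminaries and Initial Results}

Graphs are finite and simple. We write $\deg_X(v)$ for the number of neighbors of $v$ in a set $X$. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Throughout, we fix $d\ge1$ and put $D=d+1$.

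\begin{definition}[Good Sets]
A set $X$ of vertices is \emph{good} if it induces a $d$-degenerate graph. A vertex $v$ \emph{fits} $X$ if $\deg_X(v)\le d$.
\end{definition}

Subsets of good sets are good, and a good set stays good when we add a vertex that fits it. Hence, greedy assignment partitions every graph into $\lfloor\Delta/D\rfloor+1$ good sets. A good set contains at most $D$ vertices of a clique, so this number is optimal for $K_{\Delta+1}$.

Given disjoint good classes, we draw an \emph{arc} $X\to Y$ between distinct classes if some vertex of $X$ fits $Y$. To \emph{shift} along a path $X_1\to\dots\to X_l$ means to move, for each $i<l$, one such vertex from $X_i$ to $X_{i+1}$. All classes remain good. The first one loses a vertex, the last one gains a vertex, and all other sizes are unchanged.

We also need a result on packings. Let $H$ be a graph with chromatic number $r\ge2$, and let $\mu$ be the least size of a color class over all proper $r$-colorings of $H$. Put
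\[
\chi_{cr}(H)=\frac{(r-1)|H|}{|H|-\mu}\le r\enspace.
\]
For each proper $r$-coloring, sort the class sizes and record the differences of consecutive sizes. Let $g$ be the greatest common divisor of all recorded numbers, with $g=\infty$ if all are zero. Put $\chi^*(H)=\chi_{cr}(H)$ if $r\ge3$ and $g=1$. Do the same if $r=2$, $g\le2$, and the orders of the components of $H$ have greatest common divisor~$1$. Otherwise put $\chi^*(H)=r$.

\begin{theorem}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For each such $H$ there is a constant $C(H)$ with the following property. If $|H|$ divides $n$, then every $n$-vertex graph of minimum degree at least $(1-1/\chi^*(H))n+C(H)$ can be covered by vertex-disjoint copies of $H$.
\end{theorem}

\section{Existence}\label{sec:exist}

Our main result is the following.

\begin{theorem}\label{thm:main}
For all $d\ge1$ and $0<\eps<1$ there is $m_0$ such that, for $m\ge m_0$, every graph with $\Delta\le(1-\eps)(d+1)m$ has an equitable partition into $m$ sets that induce $d$-degenerate graphs.
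\end{theorem}

We begin with large classes. The slack $\sigma$ in the next statement is additive, so that it survives an induction on the number of classes.

\begin{theorem}\label{thm:large}
Let $0<\eps\le1$, let $\sigma\ge10^5D/\eps^5$, and let $s\ge64D^2/\eps^3$ be an integer. Let $m\le\sigma/\eps$ and $c_1,\dots,c_m\in\{s,s+1\}$. Then every graph $G$ with $c_1+\dots+c_m$ vertices and $\Delta\le D(m-\sigma)$ has a partition into good sets of sizes $c_1,\dots,c_m$.
\end{theorem}

\begin{proof}
We fix $\eps,\sigma,s$ and use induction on $m+|E(G)|$. The assumptions give
\begin{equation}\label{eq:m}
m\le\sigma s/16\enspace.
\end{equation}
A graph without edges poses no problem. Otherwise, delete the edges at a non-isolated vertex $x$, apply induction, and remove $x$ from its class. This yields a partition of $G-x$ into good classes. One class is \emph{low}, that is, one vertex short of its prescribed size. All others are full. Arcs always refer to this \emph{initial partition}.

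Let $\cA$ consist of the low class and all classes that have a path to it. Put $a=|\cA|$ and $b=m-a$. Let $A$ be the union of the classes in $\cA$, and let $B=V(G)\setminus A$. Then $x\in B$ and $|B|>bs$.

If $x$ fits a class of $\cA$, we add it there, shift along a path to the low class, and are done. No other vertex of $B$ fits a class of $\cA$, by the definition of $\cA$. Hence we may assume
\begin{equation}\label{eq:blocked}
\deg_X(y)\ge D\qquad\text{for all } y\in B,\ X\in\cA\enspace.
\end{equation}
It follows that $G[B]$ has maximum degree at most $D(b-\sigma)$. In particular, $\sigma\le b<m$. By induction, for \emph{every} $y\in B$ the set $B-y$ can be partitioned into good sets of the sizes prescribed for the classes outside $\cA$. It therefore suffices to find one $y\in B$ such that $A+y$ can be partitioned into good sets of the sizes prescribed for $\cA$.

Summing \eqref{eq:blocked} over $B$ gives
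\begin{equation}\label{eq:edges}
\sum_{z\in X}\deg_B(z)>Dbs\qquad\text{for all } X\in\cA\enspace.
\end{equation}
We first select the classes among which vertices will be exchanged.

\begin{lemma}\label{lem:family}
There is a family $\cS\subseteq\cA$ of $t\ge7\sigma/8$ classes, with union $S$, that has the following properties.
\begin{enumerate}
\item[(a)] For every nonempty $\cT\subseteq\cS$, at least $\frac{\eps}{16}(t-|\cT|)$ classes of $\cS\setminus\cT$ receive an arc from $\cT$.
\item[(b)] Every $z\in S$ satisfies $\deg_S(z)+\deg_B(z)\le D(t+b-15\sigma/16)$.
\item[(c)] For every $X\in\cS$, at least $7\sigma s/8-1$ vertices of $S$ fit $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cT\subseteq\cA$, let $\partial\cT$ be the set of classes in $\cA\setminus\cT$ that receive an arc from $\cT$. Choose a nonempty $\cS\subseteq\cA$ that minimizes $|\partial\cS|+\frac{\eps}{16}|\cS|$, and put $t=|\cS|$. Comparison with $\cA$ itself shows $|\partial\cS|\le\eps m/16\le\sigma/16$.

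For nonempty $\cT\subseteq\cS$, minimality gives $|\partial\cT|\ge|\partial\cS|+\frac{\eps}{16}(t-|\cT|)$. Every class of $\partial\cT$ outside $\cS$ lies in $\partial\cS$. This proves (a).

A vertex of $S$ has at least $D$ neighbors in each class of $\cA\setminus(\cS\cup\partial\cS)$. There are at least $a-t-\sigma/16$ such classes. Subtracting these neighbors from $D(m-\sigma)$ gives (b).

Now let $X\in\cS$. By \eqref{eq:edges} and \eqref{eq:m}, some $z\in X$ has
\[
\deg_B(z)\ge Dbs/(s+1)\ge D(b-\sigma/16)\enspace.
\]
Applying (b) to this vertex yields $t\ge7\sigma/8$. Finally, by (b) and \eqref{eq:edges}, the number of vertices of $S$ that do not fit $X$ is at most
\[
\frac1D\sum_{z\in X}\deg_S(z)\le(s+1)\Bigl(t+b-\frac{15\sigma}{16}\Bigr)-bs\le st-\frac{7\sigma s}{8}\enspace.
\]
The last step uses $t+b\le m$ and \eqref{eq:m}. Since $|S|\ge st-1$, we obtain (c).\qed
\end{proof}

Fix a shortest path from $\cS$ to the low class, and let $Y\in\cS$ be its first class. The path lies in $\cA$ and contains no other class of $\cS$. It is trivial if the low class belongs to $\cS$.

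Call a vertex of $S$ \emph{mobile} if it fits at least $\sigma/2$ classes of $\cS$ in the initial partition, and \emph{stuck} otherwise. Put $K=8D/\eps^2$. The next count finds a vertex that is kept out of a class only because of a few mobile neighbors.

\begin{lemma}\label{lem:pair}
There are $y\in B$ and $W\in\cS\setminus\{Y\}$ such that $y$ has at most $K$ neighbors in $W$, at most $d$ of which are stuck.
\end{lemma}

\begin{proof}
A stuck vertex $z$ has $\deg_S(z)>D(t-\sigma/2)$. By Lemma~\ref{lem:family}(b), it has $\deg_B(z)<D(b-7\sigma/16)$. Consider the pairs $(y,W)\in B\times\cS$, of which there are more than $tbs$. The number of pairs in which $y$ has at least $D$ stuck neighbors in $W$ is at most
\[
t(s+1)(b-7\sigma/16)\le t(bs-3\sigma s/8)\enspace,
\]
by \eqref{eq:m}. Hence more than $3\sigma st/8\ge21\sigma^2s/64$ pairs remain.

Each $y$ has more than $K$ neighbors in at most $Dm/K\le\eps\sigma/8$ classes. Moreover, $|B|\le m(s+1)\le2\sigma s/\eps$. Thus, the number of pairs with $\deg_W(y)>K$ or $W=Y$ is at most
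\[
\frac{2\sigma s}{\eps}\Bigl(\frac{\eps\sigma}{8}+1\Bigr)=\frac{\sigma^2s}{4}+\frac{2\sigma s}{\eps}<\frac{21\sigma^2s}{64}\enspace.
\]
So some pair has all the required properties.\qed
\end{proof}

Fix such a pair, and denote the initial contents of $W$ and $Y$ by $W^\circ$ and $Y^\circ$. The following process places $y$. It marks each class of $\cS$ that it changes, so unmarked classes of $\cS$ still have their initial contents.
\begin{enumerate}
\item Shift along the fixed path from $Y$, so that $Y$ becomes the low class. Mark $Y$ and $W$.
\item Choose a mobile neighbor $z$ of $y$ in $W$, and an unmarked class $X\in\cS$ that $z$ fits.
\item If $y$ does not fit $W-z$, take a path of unmarked classes of $\cS$ from $X$ to a class containing a vertex $w$ as follows: $w$ fits $W^\circ$, and it is adjacent neither to $y$ nor to a vertex that has entered $W$ before. Move $z$ to $X$, shift along the path, and move $w$ to $W$. Mark the classes of the path and return to step 2.
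\item Otherwise, take a path of unmarked classes of $\cS$ from $X$ to a class containing a vertex $w$ that fits $Y^\circ$. Move $z$ to $X$, shift along the path, move $w$ to $Y$, and move $y$ to $W$. Stop.
\end{enumerate}
Step 3 changes no class size, and it decreases the potential
\[
\phi=\deg_W(y)\enspace.
\]
Initially $\phi\le K$, and $\phi\ge D$ holds whenever step 2 is reached. Hence the process uses at most $K$ paths in steps 3 and 4.

All classes stay good. Indeed, each class on one of these paths loses a vertex and gains a vertex that fits it. The class $Y$ is a subset of $Y^\circ$ until it gains a vertex that fits $Y^\circ$. Before step 4, the class $W$ consists of a subset of $W^\circ$ and of pairwise non-adjacent vertices that fit $W^\circ$. In step 4, it gains $y$, which fits $W-z$. After this step, all classes of $\cA$ are full and partition $A+y$.

It remains to show that the choices in steps 2--4 can be made.

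\begin{lemma}\label{lem:path}
Let $\cU,\cF\subseteq\cS$ with $|\cU|\le\eps\sigma/64$ and $|\cF|\ge\sigma/2$. From every $X\in\cS\setminus\cU$ there is a path in $\cS\setminus\cU$ that ends in $\cF$ and has at most $65/\eps^2$ classes.
\end{lemma}

\begin{proof}
Let $\cT_i$ be the set of classes reached from $X$ by paths in $\cS\setminus\cU$ with at most $i$ classes. If $\cT_i$ avoids $\cF$, then $t-|\cT_i|\ge\sigma/2$, and Lemma~\ref{lem:family}(a) gives
\[
|\cT_{i+1}|-|\cT_i|\ge\eps\sigma/32-|\cU|\ge\eps\sigma/64\enspace.
\]
As $t\le\sigma/\eps$, this happens for at most $64/\eps^2$ values of $i$.\qed
\end{proof}

We always use the paths given by Lemma~\ref{lem:path}, with $\cU$ the set of marked classes. The bound on $|\cU|$ is then maintained, because
\[
|\cU|\le2+65K/\eps^2\le521D/\eps^4\le\eps\sigma/64\enspace.
\]
In step 2, the vertex $y$ has at least $D$ neighbors in $W$. They all belong to $W^\circ$, so one of them is mobile by Lemma~\ref{lem:pair}. It fits at least $\sigma/2>|\cU|$ classes of $\cS$, and thus an unmarked one.

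In step 3, we exclude the neighbors of at most $K$ vertices. These number at most $KDm\le8D^2\sigma/\eps^3\le\sigma s/8$. By Lemma~\ref{lem:family}(c), at least
\[
3\sigma s/4-1\ge(s+1)\sigma/2
\]
vertices of $S$ satisfy the conditions on $w$. They meet at least $\sigma/2$ initial classes, which we take as $\cF$. The path ends in an unmarked class of $\cF$, and this class still contains such a vertex. Step 4 is the same, with $Y^\circ$ in place of $W^\circ$ and no exclusions. This proves Theorem~\ref{thm:large}.\qed
\end{proof}

The explicit bound for forests stated in the introduction follows by taking $D=2$, $\eps=8m^{-1/6}$, $\sigma=\eps m$ and $s=\lfloor n/m\rfloor$.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices and put $s=\lfloor n/m\rfloor$. We need $q=n-ms$ good classes of size $s+1$ and $p=m-q$ good classes of size $s$. We take $m$ to be large in terms of $d$ and $\eps$, and consider two cases.

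\paragraph{Case 1:} $s\ge64D^2/\eps^3$. Apply Theorem~\ref{thm:large} with $\sigma=\eps m$.

\paragraph{Case 2:} $s<64D^2/\eps^3$. Every set of at most $D$ vertices is good, so we may assume $s\ge D$. Put
\[
L=\lfloor\eps m/4\rfloor,\qquad p'=\lfloor p/L\rfloor,\qquad q'=\lfloor q/L\rfloor,\qquad N=p'+q'\enspace.
\]
Then $N\le8/\eps$ and $LN>m-2L\ge(1-\eps/2)m$.

We first choose $p-Lp'$ classes of size $s$ and $q-Lq'$ classes of size $s+1$, one at a time. At each stage, more than $(1-\eps/2)ms$ vertices are unused. They split greedily into at most $(1-\eps)m+1\le(1-\eps/2)m$ good sets. One of these has at least $s+1$ vertices and supplies the next class. The remaining graph $G'$ has $Lh$ vertices, where $h=p's+q'(s+1)$.

Next we define a graph $H$ on $h$ vertices. It is a disjoint union of $N$ \emph{tiles}, $p'$ of order $s$ and $q'$ of order $s+1$, each with a $d$-degenerate complement. A cover of the complement of $G'$ by disjoint copies of $H$ then gives the missing classes.

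Let $r$ be the least integer such that all tiles have order at most $rD$. If $r=1$, any partition of $G'$ with the right sizes will do, so let $r\ge2$. Every tile has order at least $(r-1)D$. We start with complete multipartite tiles in which the first $r-1$ parts have size $D$ and the last, possibly empty, part contains the rest. Their complements are disjoint unions of cliques of order at most $D$.

If all tiles have order $rD$, then $\chi^*(H)\le r=h/(DN)$. Otherwise, we alter one tile of order less than $rD$.
\begin{itemize}
\item If $r\ge3$, we move one vertex from its second part to its last part. All parts still have size at most $D$. Coloring $H$ by parts gives color classes of sizes $DN$ and $DN-1$, so $g=1$.
\item If $r=2$, we delete all edges at one vertex of its first part. In the complement of the tile, all other vertices have degree at most $d$, so this complement is $d$-degenerate. Now $H$ has a component of order $1$. Recoloring it changes the signed difference of the two class sizes by $2$, so $g\le2$.
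\end{itemize}
In both situations $H$ has chromatic number $r$, as a tile of largest order shows, and $\chi^*(H)=\chi_{cr}(H)$. In the coloring by parts, the first $r-1$ colors cover at least $(r-1)(DN-1)$ vertices. Therefore, whether or not a tile was altered,
\begin{equation}\label{eq:chi}
\chi^*(H)\le h/(DN-1)\enspace.
\end{equation}

The complement of $G'$ has minimum degree at least $Lh-1-\Delta$. By \eqref{eq:chi}, Theorem~\ref{thm:KO} applies to it provided that $\Delta+1+C(H)\le L(DN-1)$. We have
\[
L(DN-1)\ge D(m-3L)\ge D(1-3\eps/4)m\ge\Delta+D\eps m/4\enspace.
\]
Since $h$ is bounded in terms of $d$ and $\eps$, only finitely many graphs $H$ occur. Hence $D\eps m/4\ge1+C(H)$ for large $m$, and the required cover exists.\qed
\end{proof}

\section{Tightness}\label{sec:tight}

We close with two limits on improving these results. First, one might hope to remove the slack from Theorem~\ref{thm:large} by making the classes still larger. This would already prove the exact conjecture.

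\begin{proposition}
Fix $m$ and $d$. If all sufficiently large graphs with $\Delta\le Dm-1$ have an equitable partition into $m$ good sets, then all graphs with $\Delta\le Dm-1$ do.
\end{proposition}

\begin{proof}
Add many disjoint copies of $K_{Dm}$ to the given graph. In a partition into $m$ good sets, each class contains exactly $D$ vertices of each copy. Deleting the copies thus leaves an equitable partition.\qed
\end{proof}

Second, Lov\'asz~\cite{Lovasz} showed that $\Delta\le Dm-1$ guarantees a partition into $m$ sets that even induce \emph{maximum degree} at most $d$. Unlike degeneracy, this stronger property is not compatible with even loads, not even asymptotically.

\begin{proposition}
For every $d\ge1$ and every odd $m$, there is a graph with $\Delta=(d+\frac12)m+\frac12$ that has no equitable partition into $m$ sets inducing maximum degree at most $d$.
\end{proposition}

\begin{proof}
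Write $m=2i+1$, and take the complete bipartite graph with sides of sizes $(2d+1)i+d$ and $(2d+1)i+d+1$. In an equitable partition, every class has $2d+1$ vertices. Neither side has size divisible by $2d+1$, so some class meets both sides. It has at least $d+1$ vertices on one side, and each of its vertices on the other side is adjacent to all of them.\qed
\end{proof}

\end{document}
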